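\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\PSL}{\mathrm{PSL}}

\begin{document}

\title[Center distributions of holomorphic systems]{On the center distribution of holomorphic partially hyperbolic diffeomorphisms}
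\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic partially hyperbolic diffeomorphism of a compact complex $3$-fold whose center distribution is tangent to a foliation. We prove that the center distribution is holomorphic unless, up to a finite cover and an iterate, $f$ acts fiber by fiber on a non-isotrivial family of complex $2$-tori over a curve. No compactness of center leaves, transitivity or invariant volume is assumed. The exceptional case occurs on projective $3$-folds. For fibered systems we determine all dimensions in which the center can fail to be holomorphic; the first is $4$. In every dimension $n\ge 8$ we construct a system whose center is nowhere differentiable. These results extend the rigidity theorem of Xu and Zhang, answer their question on $4$-folds, and disprove their three conjectures.
\end{abstract}

\maketitle
\tableofcontents

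\section{Introduction}

\subsection{Partially hyperbolic systems and their center foliations}
A diffeomorphism $f$ of a compact connected Riemannian manifold $M$ is \emph{partially hyperbolic} if there are a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into non-zero subbundles and an integer $n\geq1$ such that
\[
\|Df^nv^s\|<1<\|Df^nv^u\|,\qquad \|Df^nv^s\|<\|Df^nv^c\|<\|Df^nv^u\|
\]
for all unit vectors $v^*\in E^*(p)$ and all $p\in M$. The bundles $E^s$ and $E^u$ are uniquely integrable, with foliations $W^s$ and $W^u$. Foliations in this paper are continuous with $C^1$ leaves. We call $E^c$ \emph{integrable} if it is tangent to a foliation $W^c$, which is not required to be invariant. We call $f$ \emph{dynamically coherent} if $E^{cs}=E^c\oplus E^s$ and $E^{cu}=E^c\oplus E^u$ are tangent to invariant foliations $W^{cs}$ and $W^{cu}$. Two classes of systems with integrable center will concern us.

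\begin{definition}
The map $f$ is \emph{fibered} if $E^c$ is tangent to the fibers of a topological fibration of $M$ with compact fibers. It is a \emph{holomorphic skew product} if moreover $f$ and $W^c$ are holomorphic.

A holomorphic diffeomorphism $f$ of a compact complex $3$-fold $M$ is \emph{fiberwise Anosov} if there is a holomorphic submersion from $M$ onto a curve whose fibers are complex $2$-tori, and $f$ acts on each fiber as a hyperbolic affine automorphism. It is \emph{non-isotrivial} if the fibers are not all biholomorphic.
\end{definition}

\subsection{Holomorphic rigidity}
Ghys \cite{Gh} proved that a holomorphic Anosov diffeomorphism of a compact complex surface is a linear automorphism of a torus. Cantat \cite{Cant} studied the projective case in higher dimension. Recently Zhang treated the maps that are bi-Lipschitz conjugate to affine ones \cite{Z1}, and extended the theorem of Ghys to complex codimension one, hence to $3$-folds \cite{Z2}.

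The partially hyperbolic case was taken up by Xu and Zhang \cite{XZ}, whose paper is the closest predecessor of this one. They showed that $E^c$, $E^{cs}$ and $E^{cu}$ are holomorphic for every fibered holomorphic system on a $3$-fold, and that this fails in each dimension $n\ge5$. They asked what happens for $n=4$, and made three conjectures about holomorphic partially hyperbolic diffeomorphisms \cite[Section 1.6]{XZ}.
\begin{itemize}
\item[(C1)] On a $3$-fold, up to a finite cover, the only ones are torus automorphisms, holomorphic skew products over linear Anosov maps, and time-$t$ maps of holomorphic Anosov flows.
\item[(C2)] The center distribution is always real analytic.
\item[(C3)] On a K\"ahler manifold the center distribution is holomorphic.
\end{itemize}

\subsection{Non-holomorphic centers in higher dimension}
For fibered systems the regularity question has a complete answer.

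\begin{theorem}\label{thm:fib}
Let $d_s,d_c,d_u$ be positive integers, and consider fibered holomorphic partially hyperbolic diffeomorphisms with $\dim_\CC E^*=d_*$ for $*=s,c,u$.
\begin{enumerate}
\item If $d_s=d_u=1$, each of them is a holomorphic skew product over a linear automorphism of a complex $2$-torus.
\item Otherwise there is one whose center distribution is not holomorphic on any non-empty open set.
\end{enumerate}
In particular, a fibered system with non-holomorphic center exists in dimension $n$ if and only if $n\ge4$.
\end{theorem}

Without the fibered condition the center can be much less regular, and (C2) is false.

\begin{theorem}\label{thm:rough}
For every $n\ge8$ there is a holomorphic partially hyperbolic diffeomorphism of a compact complex $n$-fold whose center distribution is not differentiable at any point.
\end{theorem}

\subsection{Rigidity in dimension three}
Our main result replaces the fibered condition of \cite{XZ} by the mere existence of a center foliation.

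\begin{theorem}\label{thm:main}
Let $f$ be a holomorphic partially hyperbolic diffeomorphism of a compact complex $3$-fold, and suppose that $E^c$ is integrable. Then $f$ is dynamically coherent and exactly one of the following holds.
\begin{itemize}
\item[(a)] The distributions $E^c$, $E^{cs}$ and $E^{cu}$ are holomorphic.
\item[(b)] An iterate of $f$ lifts, on a finite cover, to a non-isotrivial fiberwise Anosov map over a curve of genus at least $2$. The distributions $E^s$ and $E^u$ are holomorphic, while $E^c$ is real analytic and not holomorphic on any non-empty open set.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
On a $3$-fold, an integrable center distribution is real analytic. It is holomorphic if all center leaves are compact, or if $M$ is not aspherical, or if no finite index subgroup of $\pi_1(M)$ maps onto the fundamental group of a closed surface of genus at least $2$.
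\end{corollary}

Alternative (b) cannot be removed, even for algebraic varieties.

\begin{theorem}\label{thm:kuga}
Case \textup{(b)} occurs on a smooth projective $3$-fold.
\end{theorem}

Every system listed in (C1) has holomorphic center, so Theorem \ref{thm:kuga} disproves both (C1) and (C3).

\begin{remark}
Each of (a) and (b) implies that $E^c$ is integrable. The hypothesis of Theorem \ref{thm:main} is therefore necessary for its conclusion. We do not know whether it is automatic.
\end{remark}

\subsection{Outline of the proof and organization}
Section \ref{sec:pre} collects preliminaries, and Section \ref{sec:coh} proves dynamical coherence. The foliation $W^{cs}$ is then locally a holomorphic motion. Almost every leaf carries a holomorphic \emph{period map} with values in the disk, which measures the failure of $W^{cs}$ to be holomorphic. For smooth foliations the corresponding Schwarz lemma argument is known; see Kalka--Patrizio \cite{KP} and Thom \cite{Th}.

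Suppose that some period map is non-constant. In Section \ref{sec:att} we rescale along its leaf and find an attractor $\Lambda$ on which the center holonomy is real affine. Such linearity was obtained for compact center leaves in \cite{BX,XZ} by means of invariant measures. The center leaves in the basin of $\Lambda$ are hyperbolic Riemann surfaces.

In Section \ref{sec:boch} we show that $E^s$ and $E^u$ are holomorphic on the basin. We bound $\bar\partial$ of smooth approximations in $L^2$ by the Jacobian of $f^n$, a device used by Zhang \cite{Z2} for Anosov maps. There the bound tends to zero. Here it does not, and we eliminate the limit using the negative curvature of the center leaves.

Section \ref{sec:int} shows that $E^s\oplus E^u$ is integrable and that $\Lambda=M$. Section \ref{sec:main} shows that its leaves are compact and completes the proof. Theorem \ref{thm:fib} is proved in Section \ref{sec:fib}, and Theorems \ref{thm:kuga} and \ref{thm:rough} in Section \ref{sec:ex}.

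\subsection{Further problems}
The following questions are left open.

\begin{problem}
Is the center distribution of a holomorphic partially hyperbolic diffeomorphism of a $3$-fold always integrable?
\end{problem}

\begin{problem}
Classify the non-fibered systems in case (a) of Theorem \ref{thm:main}.
\end{problem}

\begin{problem}
What is the least dimension in which the center can fail to be real analytic?
\end{problem}

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Until the end of Section \ref{sec:main}, $f:M\to M$ is as in Theorem \ref{thm:main}, and $M$ carries a Hermitian metric. The invariant bundles are complex subbundles, so $C^1$ submanifolds tangent to them are complex \cite[Section 2.1]{XZ}. They are H\"older continuous, as for any $C^2$ partially hyperbolic map. For $n\in\ZZ$ put $\lambda^*_n(p)=\|Df^n|_{E^*(p)}\|$. The Jacobian of $f^n$ is uniformly comparable to $(\lambda^s_n\lambda^c_n\lambda^u_n)^2$. Hence, for every Borel set $A$,
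\begin{equation}\label{eq:jac}
\int_A(\lambda^s_n\lambda^c_n\lambda^u_n)^2\,d\!\vol\le C\vol(f^nA).
\end{equation}
Holomorphic coordinates $(t,y,x)$ on a small open set are \emph{adapted} if $\partial_t,\partial_y,\partial_x$ are close to $E^c,E^s,E^u$ respectively. We write $W^*_\delta(p)$ for the open $\delta$-ball in a leaf.

\subsection{Affine structures on stable and unstable leaves}

\begin{proposition}[{\cite{Gh}; see \cite[Section 2.6]{XZ}}]\label{prop:aff}
If $\dim_\CC E^u=1$, there is a unique continuous family of biholomorphisms $\Phi^u_p:E^u(p)\to W^u(p)$ with $\Phi^u_p(0)=p$, $D_0\Phi^u_p=\mathrm{Id}$ and $f\circ\Phi^u_p=\Phi^u_{fp}\circ Df$. For $q\in W^u(p)$ the map $(\Phi^u_q)^{-1}\circ\Phi^u_p$ is affine. The same holds for $W^s$ if $\dim_\CC E^s=1$.
\end{proposition}

Thus stable and unstable leaves are complex affine lines. For maps between pieces of these leaves, \emph{affine} means complex affine, and \emph{real affine} has the obvious meaning.

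\subsection{Foliations by complex hypersurfaces}\label{sec:motion}
Let $\mathcal F$ be a foliation of a complex manifold by complex hypersurfaces. In suitable holomorphic coordinates $(w,x)$, with $w$ in the unit ball $\mathbb B$, its plaques are graphs
\[
x=\phi(w,\xi),\qquad \phi(0,\xi)=\xi\in\DD,
\]
where $\phi$ is continuous, holomorphic in $w$ and injective in $\xi$. By the $\lambda$-lemma \cite{MSS,BR}, $\phi(w,\cdot)$ is $\frac{1+|w|}{1-|w|}$-quasiconformal.

We use the following facts about $K$-quasiconformal maps \cite{AIM}. They and their inverses preserve null sets and satisfy the change of variables formula. A bounded family of them is bounded in $W^{1,r}_\loc$ for some $r=r(K)>2$. Composition with them preserves $W^{1,2}_\loc$, obeys the chain rule, and changes Dirichlet integrals by a factor at most $K$. They are holomorphic if their Beltrami coefficient vanishes almost everywhere.

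The next lemma is proved in Appendix \ref{app:diff}.

\begin{lemma}\label{lem:diff}
For almost every $\xi$ there are holomorphic functions $a_\xi:\mathbb B\to\CC^*$ and $\mu_\xi:\mathbb B\to\DD$ such that, locally uniformly in $w$,
\begin{equation}\label{eq:diff}
\phi(w,\xi+h)=\phi(w,\xi)+a_\xi(w)\bigl(h+\mu_\xi(w)\bar h\bigr)+o(|h|).
\end{equation}
\end{lemma}

By the implicit function theorem, the validity of \eqref{eq:diff} along a piece of leaf does not depend on the coordinates. Call a leaf \emph{regular} if \eqref{eq:diff} holds on all its plaques. A union of plaques has zero volume exactly when the corresponding set of $\xi$ is null. Using a countable atlas, we see that the regular leaves fill a set of full volume.

Along a regular leaf $L$, holonomy maps between transversals are differentiable, with invertible derivative. These derivatives form a flat real connection on the normal bundle of $L$. Transporting the complex structure of the normal bundle to a base point gives the \emph{period map}
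\[
\tau_L:\widetilde L\to\DD
\]
on the universal cover, where $\DD$ is regarded as the space of complex structures on an oriented plane. On each plaque $\tau_L$ equals $\mu_\xi$ up to an automorphism of $\DD$, so it is holomorphic.

\begin{lemma}\label{lem:crit}
The foliation $\mathcal F$ is holomorphic near $p$ if and only if the period maps of the regular leaves passing near $p$ are constant. The set of points near which $\mathcal F$ is not holomorphic is closed and is a union of leaves.
\end{lemma}

\begin{proof}
If $\mathcal F$ is holomorphic near $p$, then the holonomy is conformal there. The period maps are then constant near $p$, hence constant. Conversely, $\mu_\xi(0)=0$. So if $\mu_\xi$ is constant for almost every $\xi$ near $\xi_0$, then $\phi$ is holomorphic in $\xi$ near $\xi_0$ for every $w$. Thus $\mathcal F$ is holomorphic near the whole plaque of $\xi_0$. This proves both statements.
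\end{proof}

\subsection{The Poincar\'e metric of the center leaves}
For $v\in E^c$ let $k(v)$ be its length in the Poincar\'e metric of its center leaf, normalized as $|dt|/(1-|t|^2)$ on $\DD$. Put $k=0$ on leaves that are not hyperbolic. We write $k(p)$ for the value on a unit vector of $E^c(p)$. Then $1/k(p)$ is the supremum of $\|\sigma'(0)\|$ over holomorphic maps $\sigma:\DD\to W^c(p)$ with $\sigma(0)=p$.

The function $k$ is bounded, because plaques have uniform size. It is upper semicontinuous \cite{Cand}: a closed holomorphic disk immersed in a leaf lifts to nearby leaves, and the lifts become holomorphic after a small reparametrization.

Proposition \ref{prop:coh} below shows that $f$ permutes the center leaves. Hence $k(Dfv)=k(v)$, and
\begin{equation}\label{eq:k}
\lambda^c_n(p)\ge k(p)/\sup k\qquad\text{for all }n\in\ZZ,\text{ whenever }k(p)>0.
\end{equation}

\subsection{Results quoted from the literature}

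\begin{theorem}[{Ghys \cite[Theorem A]{Gh}}]\label{thm:ghys}
A holomorphic Anosov diffeomorphism of a compact complex surface is holomorphically conjugate to a linear automorphism of a complex torus.
\end{theorem}

\begin{theorem}[Journ\'e \cite{Jo}]\label{thm:journe}
A function that is uniformly $C^\infty$ along two transverse continuous foliations with uniformly $C^\infty$ leaves is $C^\infty$.
\end{theorem}

\begin{theorem}[Bott \cite{Bo}]\label{thm:bott}
The normal bundle $\nu$ of a non-singular holomorphic foliation of complex codimension $q$ satisfies $c_1(\nu)^{q+1}=0$ in real cohomology.
\end{theorem}

\begin{theorem}[{Auslander, see \cite[Theorem 8.24]{Ra}}]\label{thm:aus}
Let $\Gamma$ be a discrete subgroup of a Lie group $G$, and let $R$ be a closed connected solvable normal subgroup of $G$. Then the closure of the image of $\Gamma$ in $G/R$ has solvable identity component.
\end{theorem}

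\section{Integrability implies dynamical coherence}\label{sec:coh}

\begin{proposition}\label{prop:coh}
The map $f$ is dynamically coherent. The foliation $W^c$ is invariant, $W^c$ and $W^s$ subfoliate $W^{cs}$, and $W^c$ and $W^u$ subfoliate $W^{cu}$.
\end{proposition}

We construct integral surfaces as Brin, Burago and Ivanov \cite{BBI} do for a real one-dimensional center. Unlike in the real case, these surfaces cannot branch. This follows from the next lemma, which is proved in Appendix \ref{app:uniq}.

\begin{lemma}\label{lem:uniq}
Let $a$ be a continuous function on an open subset of $\CC^2$. Suppose that through each point $(t_0,x_0)$ there passes a holomorphic solution of $x'=a(t,x)$, defined on a disk about $t_0$ whose radius is locally bounded below. Then through each point there is only one germ of holomorphic solution.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:coh}]
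Fix a smooth complex line field $F$ close to $E^s$. Let $D$ be the center plaque of a point $p$, of a small fixed size. For a small $\varepsilon$ independent of $p$ and $n\geq 0$, the map
\[
(q,v)\mapsto\exp_q v,\qquad q\in f^nD,\quad v\in F(q),\quad \|v\|<\varepsilon,
\]
is an immersion uniformly transverse to $E^u$. The disks $q=\mathrm{const}$ are uniformly transverse to $E^{cu}$. Let $S_n$ be the image of this immersed manifold under $f^{-n}$. As $n\to\infty$ its tangent spaces approach $E^{cs}$ uniformly. It is swept out by disks through the points of $D$, whose radii tend to infinity and whose tangent spaces approach $E^s$.

In adapted coordinates at $p$, parametrize $D$ by its first coordinate $t_0$. For large $n$ the disks contain graphs $y\mapsto(t_n(t_0,y),y,x_n(t_0,y))$ of small slope. For fixed $y$ the map $t_0\mapsto t_n(t_0,y)$ is a local diffeomorphism which is $C^0$-close to the identity. By degree theory it covers a smaller disk exactly once. So $S_n$ contains a graph over a bidisk in $(t,y)$ of uniform size. A subsequence of these graphs converges uniformly, hence in $C^1$ because $E^{cs}$ is continuous. The limit is a complex surface tangent to $E^{cs}$, and it contains neighborhoods of $p$ in $W^c(p)$ and in $W^s(p)$.

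Apply Lemma \ref{lem:uniq} over each complex line of the $(t,y)$-plane. It shows that there is only one germ of complex surface tangent to $E^{cs}$ at each point. By Montel's theorem our graphs therefore depend continuously on $p$, and they form a foliation $W^{cs}$. It is invariant by uniqueness. The same argument gives $W^{cu}$. Center plaques are intersections of plaques of $W^{cs}$ and $W^{cu}$, so $W^c$ is invariant.
\end{proof}

For a complex line field $F$ with local generator $e$, put $\bar\partial F(\bar v)e=\bar\partial_{\bar v}e \bmod F$. This defines a $(0,1)$-form with values in $\operatorname{Hom}(F,TM/F)$. It is natural under biholomorphisms, and vanishes exactly when $F$ is holomorphic. If $F$ is transverse to $E^{cu}$, we identify $TM/F$ with $E^c\oplus E^u$.

\begin{lemma}\label{lem:dbar}
\begin{enumerate}
\item $E^s$ is holomorphic along each leaf of $W^{cs}$. In particular, stable holonomies between center plaques are holomorphic.
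\item On an open set where $k$ is locally bounded away from zero, $E^s$ is of class $W^{1,2}_\loc$. There $\bar\partial E^s$ vanishes on $\overline{E^{cs}}$ and takes values in $\operatorname{Hom}(E^s,E^c)$.
\end{enumerate}
The same holds with $s$ and $u$ exchanged.
\end{lemma}

\begin{proof}
With $F$ as above, the smooth line fields $F_n=Df^{-n}F$ converge uniformly to $E^s$, and $\|Df^n|_{F_n}\|\le C\lambda^s_n$. Take $i\in\{s,c,u\}$ and $j\in\{c,u\}$. By naturality, the component of $\bar\partial F_n$ that maps $\overline{E^i}\otimes F_n$ to $E^j$ has norm at most $C\lambda^i_n\lambda^s_n/\lambda^j_n$. This tends to zero uniformly unless $(i,j)=(u,c)$. Restricting to a center-stable plaque gives (1).

In the situation of (2), inequality \eqref{eq:k} shows that the remaining component is locally at most $C\lambda^s_n\lambda^c_n\lambda^u_n$. By \eqref{eq:jac} it is bounded in $L^2_\loc$. Passing to a weak limit shows that $\bar\partial E^s$ lies in $L^2_\loc$ and has the stated form. Finally, a continuous function whose $\bar\partial$ is in $L^2_\loc$ belongs to $W^{1,2}_\loc$.
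\end{proof}

\section{The non-holomorphic case: an attractor with hyperbolic center leaves}\label{sec:att}

If $W^{cs}$ and $W^{cu}$ are both holomorphic, we are in case (a) of Theorem \ref{thm:main}. Replacing $f$ by $f^{-1}$ if necessary, \textbf{we assume from now until the end of Section \ref{sec:main} that $W^{cs}$ is not holomorphic.}

Let $\Sigma\neq\emptyset$ be the set of points near which $W^{cs}$ is not holomorphic. It is compact, invariant and $W^{cs}$-saturated. By Liouville's theorem, the period map of a regular leaf of $W^{cs}$ is constant along stable leaves.

Fix a small $\delta>0$ such that the center holonomy $h^c_{pq}:W^u_\delta(p)\to W^u(q)$ is defined whenever $q\in W^c_\delta(p)$. It is also a holonomy map of $W^{cs}$. Call a center leaf \emph{linear} if all the maps $h^c_{pq}$ along it are real affine, and put
\[
\Lambda_0=\{p\in\Sigma: W^c(f^np)\text{ is linear for every }n\in\ZZ\}.
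\]
This set is compact, invariant and $W^c$-saturated. The aim of this section is the following.

\begin{proposition}\label{prop:att}
There is a non-empty compact invariant $W^{cu}$-saturated set $\Lambda\subset\Lambda_0$ such that, with $U=\bigcup_{p\in\Lambda}W^s(p)$:
\begin{enumerate}
\item either $\Lambda=M$, or $\Lambda$ has empty interior;
\item $U$ is open, invariant and $W^{cs}$-saturated, and the forward iterates of any compact subset of $U$ approach $\Lambda$ uniformly;
\item $k$ is locally bounded away from zero on $U$;
\item every invariant locally finite measure on $U$ is concentrated on $\Lambda$.
\end{enumerate}
\end{proposition}

\begin{lemma}
The set $\Lambda_0$ is not empty.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:crit} there is a regular leaf $L\subset\Sigma$ with non-constant period map. Take $p\in L$. Since $\tau_L$ is constant along $W^s$, it is non-constant along $W^c(p)$. So $W^c(p)$ is hyperbolic. We show that $W^c(p_\infty)$ is linear whenever $f^{n_j}p\to p_\infty$ with $n_j\to+\infty$. This gives $\omega(p)\subset\Lambda_0$.

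Let $q\in W^c(p_\infty)$ and $q'\in W^c_\delta(q)$. Choose center paths of bounded length that run from $f^{n_j}p$ to points $q_j\to q$, and then inside $W^c_\delta(q_j)$ to points $q_j'\to q'$. Since $k$ is bounded and invariant, their images under $f^{-n_j}$ are paths from $p$ of bounded Poincar\'e length. These lie in a fixed compact part of the universal cover of $W^c(p)$.

Let $g_j$ be the center holonomy between the unstable leaves of $f^{-n_j}q_j$ and $f^{-n_j}q_j'$ along such a path, read in the charts $\Phi^u$. Only finitely many plaques of $L$ are involved. So \eqref{eq:diff} gives invertible real linear maps $A_j$ with
\[
\|g_j(v)-A_jv\|\le\epsilon(\|v\|)\,\|A_jv\|,
\]
where $\epsilon(r)\to0$ as $r\to0$, independently of $j$. In the charts $\Phi^u$ we have $h^c_{q_jq_j'}=Df^{n_j}\circ g_j\circ Df^{-n_j}$. The outer factors are conformal, and $\|Df^{-n_j}|_{E^u}\|\to0$. Hence there are real linear maps $B_j$ and numbers $\epsilon_j\to0$ such that $\|h^c_{q_jq_j'}(v)-B_jv\|\le\epsilon_j\|B_jv\|$ on the whole domain. The $B_j$ are therefore bounded, and the limit $h^c_{qq'}$ is real linear.
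\end{proof}

\begin{lemma}\label{lem:lower}
Let $p\in\Lambda_0$. Then $h^c_{pq}$ is non-conformal for some points $q$ arbitrarily close to $p$, and $k$ is bounded away from zero on a neighborhood of $p$ in $M$.
\end{lemma}

\begin{proof}
For $q\in W^c_\delta(p)$ let $\mu(q)\in\DD$ be the Beltrami coefficient of the real affine map $h^c_{pq}$, so that $\mu(p)=0$. For $z$ near $p$, slide $z$ along $W^s$ to $W^{cu}_\loc(p)$, and then along $W^u$ to a point $\pi(z)\in W^c_\delta(p)$. The map $\pi$ is continuous. By Lemma \ref{lem:dbar} it is holomorphic and injective on each center plaque.

On a regular center-stable plaque near $p$, the suitably normalized period map equals $\mu\circ\pi$. Indeed, both maps are constant along $W^s$, and they agree on the intersection of the plaque with $W^{cu}_\loc(p)$. Hence $\mu$ is holomorphic near $p$. It is non-constant by Lemma \ref{lem:crit}, because $p\in\Sigma$. This proves the first assertion.

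Choose a small circle $\gamma$ around $p$ in $W^c_\delta(p)$ and $\varepsilon>0$ with $|\mu|\ge2\varepsilon$ on $\gamma$. Let $z$ be a point of a regular leaf $L$, so close to $p$ that $\pi(z)$ is inside $\gamma$ and $|\mu(\pi z)|<\varepsilon$. Let $\sigma:\DD\to W^c(z)$ be holomorphic with $\sigma(0)=z$. By the Schwarz--Pick lemma, $|\tau_L\circ\sigma|<2\varepsilon$ on $\{|t|<\varepsilon\}$. So $\sigma$ maps this disk into the part of the center plaque of $z$ bounded by $\pi^{-1}(\gamma)$. Cauchy's estimate now bounds $\|\sigma'(0)\|$. Thus $k\ge c>0$ on a dense subset of a neighborhood of $p$. By upper semicontinuity this holds on the whole neighborhood.
\end{proof}

\begin{lemma}\label{lem:paths}
Let $K\subset\Lambda_0$ be compact and $W^c$-saturated, and let $\sigma$ be a center path of finite length starting at $z$. Suppose that $d(f^nz,K)\to0$ as $n\to+\infty$. Then the paths $f^n\sigma$ have bounded length and approach $K$ uniformly. The same holds for $n\to-\infty$.
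\end{lemma}

\begin{proof}
We have $k\ge c>0$ on a neighborhood $V$ of $K$. All the paths $f^n\sigma$ have the same $k$-length $\ell$. Since $K$ is saturated, a center path of length at most $\ell/c+1$ that starts close enough to $K$ stays as close to $K$ as we wish, and in particular in $V$. So for large $n$ the length of $f^n\sigma$ cannot exceed $\ell/c$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:att}]
We first show that $\Lambda_0$ is $W^u$-saturated. Let $p\in\Lambda_0$, $z\in W^u(p)$, $q\in W^c(z)$ and $q'\in W^c_\delta(q)$. Apply Lemma \ref{lem:paths} to a center path from $z$ to $q$ followed by a short one from $q$ to $q'$. For large $n$ its image under $f^{-n}$ has bounded length, and starts very close to $f^{-n}p$ in the unstable leaf of that point. It is therefore followed, along local unstable leaves, by a path in the linear leaf $W^c(f^{-n}p)$. So on the small disk $f^{-n}W^u_\delta(q)$ the map $f^{-n}\circ h^c_{qq'}\circ f^n$ is a composition of real affine maps. Hence $W^c(z)$ is linear, and so are its iterates.

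For large $n$ we also have $f^{-n}z\in W^u_\delta(f^{-n}p)$. By Lemma \ref{lem:lower}, there are arbitrarily short center paths from $f^{-n}z$ with non-conformal holonomy. Thus $z\in\Sigma$, and so $z\in\Lambda_0$.

By Zorn's lemma, choose $\Lambda\subset\Lambda_0$ minimal among non-empty compact invariant $W^{cu}$-saturated sets. Its boundary is again compact, invariant and $W^{cu}$-saturated. It is therefore empty or equal to $\Lambda$, which is (1).

The union $V$ of the closed stable disks of radius $\delta$ centered on $\Lambda$ is a compact neighborhood of $\Lambda$. For a large $N$ we have $f^NV\subset V$, $\bigcap_{j\geq0} f^{Nj}V=\Lambda$ and $\bigcup_{j\geq0} f^{-Nj}V=U$. This gives (4). Together with Lemma \ref{lem:paths}, which shows that $U$ is $W^c$-saturated, it gives (2). Finally, (3) follows from Lemma \ref{lem:lower} and the invariance of $k$.
\end{proof}

\section{The non-holomorphic case: $E^s$ and $E^u$ are holomorphic}\label{sec:boch}

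\begin{proposition}\label{prop:boch}
The distributions $E^s$ and $E^u$ are holomorphic on $U$.
\end{proposition}

The proof uses only that $U$ is open and invariant and satisfies (3) and (4) of Proposition \ref{prop:att}, with $\Lambda$ compact. These conditions are symmetric in $f$ and $f^{-1}$, so it suffices to treat $E^s$.

\subsection{An invariant measure}
Let $e_c,e_s,e_u$ be continuous local generators of the three bundles. Let $dV_e$ be the volume form of the Hermitian metric in which they are orthonormal. By Lemma \ref{lem:dbar}, $\bar\partial E^s$ is determined on $U$ by the function $\beta\in L^2_\loc$ such that $\bar\partial E^s(\bar e_u)e_s=\beta e_c$. Put
\begin{equation}\label{eq:m}
m=|\beta|^2\,k(e_c)^4\,dV_e .
\end{equation}
This expression does not change when any of the three generators is rescaled. Since $\bar\partial E^s$ and $k$ are invariant, $m$ is an invariant locally finite measure on $U$. So it is concentrated on $\Lambda$, and it is finite. We have to show that $m=0$.

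\subsection{Its densities along the center}
Take adapted coordinates $(t,y,x)$ on a small open subset of $U$, and put $w=(t,y)$. The center-stable plaques are graphs $x=\phi(w,\xi)$. Inside the plaque $\xi$, the center plaques are graphs $y=\psi^\xi(t,\eta)$. Thus $(t,\eta,\xi)$ is a foliation chart for $W^c$. Write $k=\kappa|dt|$ on center plaques. The leafwise operator $\Delta=\kappa^{-2}\partial_t\partial_{\bar t}$ does not depend on the chart. We denote planar Lebesgue measure by $dA$.

\begin{lemma}\label{lem:dens}
We have $m=h\,\kappa^2\,dA(t)\,dA(\eta)\,dA(\xi)$, where on almost every center plaque $h$ is smooth and satisfies $\Delta h\ge h$.
\end{lemma}

\begin{proof}
Normalize the generators by $dt(e_c)=1$, $dy(e_s)=1$ and $e_u\equiv\partial_x \bmod E^{cs}$. Put $P=dt(e_s)$ and $Q=dy(e_c)$. Both are small. The function $P$ is in $W^{1,2}_\loc$ and is holomorphic on center-stable plaques, and $Q$ is holomorphic on center plaques. The determinant of $(e_c,e_s,e_u)$ is $1-PQ$. Applying $dt-P\,dy$ to the relation $\partial_{\bar x}e_s\equiv\beta e_c \bmod E^s$ gives $P_{\bar x}=\beta(1-PQ)$. Hence
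\[
m=|P_{\bar x}|^2\,|1-PQ|^{-4}\,\kappa^4\,dA(t)\,dA(y)\,dA(x).
\]

Apply Lemma \ref{lem:diff} to $\phi$, and call the resulting functions $a_1,\mu_1$. Apply it to each $\psi^\xi$, that is, to the foliation of a center-stable leaf by center leaves, and call the resulting functions $a_2,\mu_2$. Two successive changes of variables give
\[
dA(t)\,dA(y)\,dA(x)=J_1J_2\,dA(t)\,dA(\eta)\,dA(\xi),\qquad J_i=|a_i|^2(1-|\mu_i|^2).
\]

The function $\hat P(w,\xi)=P(w,\phi(w,\xi))$ is holomorphic in $w$. By the facts recalled in Section \ref{sec:motion}, its weak derivatives $\hat P_\xi$ and $\hat P_{\bar\xi}$ are in $L^2_\loc$. They are annihilated by $\bar\partial_w$, so they are holomorphic in $w$ for almost every $\xi$. The chain rule gives
\[
G:=\phi_\xi\hat P_{\bar\xi}-\phi_{\bar\xi}\hat P_\xi=\bigl(|\phi_\xi|^2-|\phi_{\bar\xi}|^2\bigr)P_{\bar x}=J_1P_{\bar x}\quad\text{almost everywhere},
\]
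and $G$ is holomorphic on almost every center-stable plaque. Therefore
\[
h=|g|^2\,\kappa^2\,\frac{1-|\mu_2|^2}{1-|\mu_1|^2},\qquad g=\frac{G\,a_2}{a_1(1-PQ)^2},
\]
where $g$, $\mu_1$ and $\mu_2$ are holomorphic on almost every center plaque.

We have $\Delta\log\kappa^2=2$, and
\[
-\Delta\log(1-|\mu_i|^2)=\frac{|d\mu_i/dt|^2}{\kappa^2(1-|\mu_i|^2)^2}\in[0,1].
\]
The upper bound is the Schwarz--Pick lemma. It applies on almost every plaque because $\mu_i$ extends, as a period map, to the universal cover of the center leaf. Hence $\Delta\log h\ge1$ where $g\neq0$. So $\Delta h\ge h\,\Delta\log h\ge h$ there. The inequality $\Delta h\geq h$ extends to the zeros of $g$ by continuity, and is trivial if $g\equiv0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:boch}]
Choose finitely many smooth functions $\chi_i\ge0$, each compactly supported in a chart as above, with $\sum\chi_i=1$ near $\Lambda$. The functions $\Delta\chi_i$ are bounded, because $k$ is locally bounded away from zero. Integrating by parts on each center plaque and using Lemma \ref{lem:dens}, we get $\int\Delta\chi_i\,dm\ge\int\chi_i\,dm$. Summing over $i$ gives $0\ge m(\Lambda)$. So $m=0$, and $\bar\partial E^s=0$ on $U$.
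\end{proof}

\section{The non-holomorphic case: $E^s\oplus E^u$ is integrable and $\Lambda=M$}\label{sec:int}

\subsection{Joint integrability}

\begin{lemma}\label{lem:isom}
Suppose that $\Lambda=M$. Then $k$ is continuous and positive, the functions $\lambda^c_n$ are uniformly bounded away from $0$ and $\infty$, and the stable and unstable holonomies between center plaques are isometries for $k$.
\end{lemma}

\begin{proof}
Now $k\ge c>0$ on $M$, so the holomorphic maps from $\DD$ into center leaves form a normal family, whose limits again map into center leaves. Hence $k$ is lower semicontinuous, and so continuous. The bounds on $\lambda^c_n$ follow from invariance.

Let $h^s$ be a stable holonomy between center plaques. By invariance, the $k$-norm of $D_zh^s$ equals the $k$-norm at $f^nz$ of the derivative of the stable holonomy between the center plaques of $f^nz$ and $f^nh^s(z)$. These holonomies are holomorphic on disks of a fixed size, and move points by distances that tend to zero. By Cauchy's estimate and the continuity of $k$, the norms tend to $1$. The unstable case is the same.
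\end{proof}

\begin{proposition}\label{prop:joint}
The holomorphic distribution $E^{su}=E^s\oplus E^u$ is integrable on $U$.
\end{proposition}

\begin{proof}
Let $\cL=TU/E^{su}$. This is a holomorphic line bundle, isomorphic to $E^c$ as a continuous bundle. The Lie bracket gives an invariant holomorphic bundle map $\alpha:E^s\otimes E^u\to\cL$. Suppose that $\alpha\not\equiv0$. Formula \eqref{eq:m}, with $\beta$ replaced by the coefficient of $\alpha$, defines an invariant locally finite measure whose support has interior. By Proposition \ref{prop:att} we get $\Lambda=M$, so Lemma \ref{lem:isom} applies.

\emph{Step 1: $\alpha$ has no zeros.} Otherwise its zero set $Z$ is an invariant compact analytic surface, and has finite volume. Suppose that $E^s$ is transverse to $Z$ at a smooth point. Near that point the Jacobian of $f^n|_Z$ is at least $c(\lambda^c_n\lambda^u_n)^2$, which tends to infinity. This is impossible. So $Z$ is tangent to $E^s$ at its smooth points, and likewise to $E^u$.

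Near a smooth point of $Z$, let $d(z)$ be the $k$-distance from $z$ to $Z$ in the center plaque of $z$. This function is not constant on any open set. By Lemma \ref{lem:isom} it is constant on stable and unstable plaques. But at a point where $\alpha\ne0$, Chow's theorem says that short concatenations of stable and unstable arcs reach a whole neighborhood. This is a contradiction.

\emph{Step 2: $k$ is a smooth metric on $\cL$.} On a center-unstable plaque, Lemmas \ref{lem:dbar} and \ref{lem:isom} provide a holomorphic function $t$, constant along $W^u$, such that $k=|dt|/(1-|t|^2)$. On that plaque $\cL$ is holomorphically isomorphic to $E^{cu}/E^u$. So for a local holomorphic generator $e$ of $\cL$,
\begin{equation}\label{eq:logk}
\log k(e)=\log|dt(e)|-\log(1-|t|^2),
\end{equation}
where $dt(e)$ is holomorphic and has no zeros. By Cauchy's estimates $\log k(e)$ is uniformly smooth along $W^{cu}$. The same is true along $W^{cs}$, hence along $W^s$. By Theorem \ref{thm:journe} it is smooth.

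\emph{Step 3: the curvature.} The closed invariant form $\Theta=i\partial\bar\partial\log k(e)$ represents a non-zero multiple of $c_1(\cL)$. By \eqref{eq:logk} and its center-stable analogue, its Hermitian matrix in a frame $(e_c,e_s,e_u)$ has the form
\[
\begin{pmatrix}k(e_c)^2&0&0\\0&0&\theta\\0&\bar\theta&0\end{pmatrix}.
\]
The quotient $|\theta|/k(\alpha(e_s,e_u))$ does not depend on the frame. It is a continuous invariant function, hence constant on stable and unstable leaves. By Step 1 and Chow's theorem it is constant.

If this constant is zero, then $E^{su}$ is the kernel of the closed form $\Theta$. It is then integrable, contrary to $\alpha\not\equiv0$.

If it is not zero, then $\Theta^3$ vanishes nowhere, so $c_1(\cL)^3\neq0$. Moreover $\theta$ trivializes $E^s\otimes\overline{E^u}$, and $\alpha$ identifies $E^s\otimes E^u$ with $\cL$. Thus $c_1(E^s)=c_1(E^u)=\frac12c_1(\cL)$, and $c_1(TM/E^u)=\frac32c_1(\cL)$. This contradicts Theorem \ref{thm:bott} for the holomorphic foliation $W^u$, which has codimension $2$.
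\end{proof}

Let $W^{su}$ be the resulting foliation of $U$. Inside its leaves we have holomorphic stable holonomies between unstable plaques, and holomorphic unstable holonomies between stable plaques.

\subsection{The attractor is the whole manifold}

\begin{lemma}\label{lem:ext}
Suppose that the unstable holonomies between stable plaques in $U$ are affine. Then for $p\in\Lambda$ and $q\in W^s(p)$, the germ at $p$ of the stable holonomy from $W^u(p)$ to $W^u(q)$ extends to a holomorphic map $W^u(p)\to W^u(q)\cap U$. If $\Lambda=M$, the same statement holds with $s$ and $u$ exchanged.
\end{lemma}

\begin{proof}
Transport the vector $(\Phi^s_p)^{-1}(q)$ along $W^u(p)\subset\Lambda$ by the derivative of the unstable holonomy. This gives a holomorphic section $e$ of $E^s$ over $W^u(p)$. Define
\[
\Psi:W^u(p)\times\CC\to U,\qquad \Psi(z,r)=\Phi^s_z(r\,e(z)).
\]
By hypothesis, the affine structures of the stable leaves form a connection along $W^s$ which is holomorphic on each leaf of $W^{su}$. The curves $\Psi(z,\cdot)$ are its geodesics. So $\Psi$ is holomorphic, by holomorphic dependence on initial conditions. The hypothesis also gives $\partial_z\Psi\in E^u$ near $r=0$. As $E^u$ is holomorphic on $U$, this holds everywhere. Hence $\Psi(\cdot,1)$ is the required extension. The last statement has the same proof.
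\end{proof}

\begin{proposition}\label{prop:all}
We have $\Lambda=M$.
\end{proposition}

\begin{proof}
Suppose not, so that $\Lambda$ has empty interior. We first verify the hypothesis of Lemma \ref{lem:ext}.

Cover $U$ by holomorphic charts $(t,y,x)$ in which $E^s=\CC\partial_y$ and $E^u=\CC\partial_x$. In such a chart the affine structure of the stable leaves is given by $\nabla_{\partial_y}\partial_y=b\,\partial_y$ with $b$ continuous. We must show that $b$ does not depend on $x$. Choose a smooth connection of type $(1,0)$ on $E^s|_U$, and let $b_n$ be the corresponding coefficient of its pull-back by $f^n$. The difference $b_0-b$ defines a continuous section of $(E^s)^*$, and the affine structure is invariant. Hence $b_n\to b$ locally uniformly as $n\to+\infty$. Between two charts $f^n$ has the form $(T(t),Y(t,y),X(t,x))$, and
\[
b_n=(b_0\circ f^n)\,Y_y+Y_{yy}/Y_y .
\]
The forward iterates of a compact set $K\subset U\setminus\Lambda$ stay in a compact subset of $U$. So $|\partial_xb_n|+|\partial_{\bar x}b_n|\le C\lambda^s_n\lambda^u_n$ on $K$. By \eqref{eq:k} and \eqref{eq:jac},
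\[
\int_K(\lambda^s_n\lambda^u_n)^2\,d\!\vol\le C\vol(f^nK).
\]
The right side tends to zero, because $f^nK$ is disjoint from $\Lambda$ and approaches $\Lambda$ uniformly. Thus $b$ is constant on the unstable plaques that are disjoint from $\Lambda$. These plaques are dense, since $\Lambda$ is $W^u$-saturated and has empty interior. By continuity $b$ does not depend on $x$.

By Lemma \ref{lem:ext} and Picard's theorem, an unstable leaf that meets $U$ has at most one point outside $U$. We have $U\neq M$, for otherwise $M=f^nM$ would approach $\Lambda$. So $S=\partial U$ is non-empty, compact, invariant and $W^{cs}$-saturated. For $p\in S$ the leaf $W^u(p)$ meets the $W^{cs}$-saturated set $U$, and hence $W^u(p)\setminus U=\{p\}$. It follows that near $p$ the set $S$ is a single center-stable plaque. So $S$ is a compact surface tangent to $E^{cs}$.

The points $\Phi^u_p(v)$ with $p\in S$ and $\|v\|=1$ form a compact subset of $U$. By \eqref{eq:k} we have $\lambda^c_{-n}\ge c>0$ on it. Since $E^c$ is H\"older, $\lambda^c_{-n}(p)$ is comparable to $\lambda^c_{-n}(\Phi^u_p(v))$, uniformly in $n\ge0$. So the Jacobian of $f^{-n}|_S$, which is comparable to $(\lambda^c_{-n}\lambda^s_{-n})^2$, tends uniformly to infinity. This is impossible for a diffeomorphism of a compact manifold.
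\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We now know that $E^s$ and $E^u$ are holomorphic and jointly integrable on $M$, and that every center leaf is linear. It remains to show that the leaves of $W^{su}$ are compact.

\subsection{The universal cover}

\begin{lemma}\label{lem:allaff}
Stable holonomies between unstable plaques, and unstable holonomies between stable plaques, are affine. Center holonomies between stable plaques are real affine.
\end{lemma}

\begin{proof}
Let $p'\in W^s_\loc(p)$. By Lemma \ref{lem:lower}, choose $q\in W^c_\loc(p)$ with $h^c_{pq}$ non-conformal, and let $q'=W^s_\loc(q)\cap W^c_\loc(p')$. Near $p$ in $W^u(p)$ we have $h^s_{qq'}\circ h^c_{pq}=h^c_{p'q'}\circ h^s_{pp'}$. Put $g=h^s_{pp'}$ and compare Beltrami coefficients in affine coordinates. We get $\mu_1=\mu_2\,\overline{g'}/g'$, where $\mu_1\neq0$ and $\mu_2$ are constants. So the holomorphic function $g'$ has constant argument, and $g$ is affine.

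By Lemma \ref{lem:ext} with $s$ and $u$ exchanged, a germ of unstable holonomy between stable leaves extends to an entire map, and so does its inverse. It is therefore an automorphism of $\CC$, hence affine.

If $W^{cu}$ is not holomorphic, the last assertion is Proposition \ref{prop:all} for $f^{-1}$. If $W^{cu}$ is holomorphic, then center holonomies between stable plaques are holomorphic. The forward iterates of a center path have bounded length, while $f$ contracts stable leaves. So conjugating by $f^n$ extends each such holonomy, and its inverse, to whole stable leaves. Again it is affine.
\end{proof}

By Lemmas \ref{lem:isom} and \ref{lem:allaff}, near each point of $M$ there are three maps, orientation preserving on the plaques indicated:
\begin{itemize}
\item a holomorphic map $t$ to the hyperbolic plane $\HH$, constant along $W^{su}$ and isometric on center plaques;
\item a map $\zeta^u$ to $V^u=\RR^2$, constant along $W^{cs}$ and real affine on unstable plaques;
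\item a map $\zeta^s$ to $V^s=\RR^2$, constant along $W^{cu}$ and real affine on stable plaques.
\end{itemize}
Together they form a topological chart, unique up to the group
\[
\mathcal G=\PSL(2,\RR)\times\mathrm{Aff}^+(V^u)\times\mathrm{Aff}^+(V^s).
\]
So there is a developing map $\widetilde M\to\HH\times V^u\times V^s$, which is a local homeomorphism. The center leaves are complete for $k$, and the stable and unstable leaves are full affine lines. Hence each lifted leaf is mapped bijectively onto a copy of the corresponding factor. Lifting along the three factors in turn gives a continuous section of the developing map. Its image is open and closed. We may therefore identify
\[
\widetilde M=\HH\times V^u\times V^s .
\]

Let $\Gamma=\pi_1(M)$, and let $\hat\Gamma$ be the group of all lifts of all powers of $f$. Then $\Gamma\triangleleft\hat\Gamma\subset\mathcal G$, and $\Gamma$ is discrete. Let $\rho:\mathcal G\to\PSL(2,\RR)$ be the projection. The unstable leaves over $t\in\HH$ induce a linear complex structure $\tau^u(t)$ on $V^u$, and we define $\tau^s(t)$ likewise. The maps $\tau^u,\tau^s:\HH\to\DD$ are the period maps of $W^{cs}$ and $W^{cu}$. They are holomorphic and $\hat\Gamma$-equivariant, and $\tau^u$ is not constant.

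\subsection{Discreteness of the transverse holonomy}

\begin{proposition}\label{prop:disc}
The group $\rho(\Gamma)$ is discrete.
\end{proposition}

\begin{proof}
Let $H$ be the closure of $\rho(\Gamma)$, and suppose that its identity component $H^0$ is not trivial. The group $H$ acts cocompactly on $\HH$, so it preserves no point and no geodesic. Hence $H^0$ is not an elliptic or a hyperbolic one-parameter group. After a conjugation, $H^0$ is either the group $N$ of translations of the upper half-plane, or the group of all maps $t\mapsto at+b$, or $\PSL(2,\RR)$.

\emph{Step 1: reduction to a solvable group.} The pull-back of the Poincar\'e metric by $\tau^u$ is $H$-invariant, and its zeros are isolated. Since $N\subset H$, it has no zeros. By cocompactness it is complete. So $\tau^u$ is a covering, hence a biholomorphism. In the same way, $\tau^s$ is either a biholomorphism (case I) or constant (case II).

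By equivariance, in a suitable basis of $V^u$ the linear part of each $\gamma\in\hat\Gamma$ is a matrix representing $\rho(\gamma)$ projectively. The same holds on $V^s$ in case I. In case II the linear part on $V^s$ is multiplication by a complex number. These conditions define a closed subgroup of $\mathcal G$, in which the kernel of $\rho$ is solvable and has finitely many components. By Theorem \ref{thm:aus}, $H^0$ is solvable. Since $\rho(\hat\Gamma)$ normalizes $H^0$, we get
\[
\rho(\gamma)t=a(\gamma)t+b(\gamma)\qquad(\gamma\in\hat\Gamma).
\]
By cocompactness there is $\gamma_0\in\Gamma$ with $a(\gamma_0)\ne1$.

It follows that $\hat\Gamma\subset\cN\rtimes T$, with the following notation. The group $\cN=N\ltimes(V^u\oplus V^s)$ is simply connected and nilpotent of dimension $5$. In it, $N$ acts by shears on $V^u$, by shears on $V^s$ in case I, and trivially on $V^s$ in case II. The group $T$ consists of the elements with linear parts as above, with $b=0$ and with no translation part; it is abelian. The group $\cN$ acts simply transitively on each level set of $\operatorname{Im}t$, and $T$ preserves the ray $R=i\RR_{>0}\times\{0\}\times\{0\}$.

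\emph{Step 2: $\Gamma_0=\Gamma\cap\cN$ is a lattice in $\cN$.} Let $g_n$ be lifts of $f^n$ that keep a base point within a fixed compact set. For large $n$, the linear parts of both $g_n$ and $\gamma_0g_n$ expand $V^u$ and contract $V^s$. One of these two elements, say $g$, has $a(g)\ne1$. Its $T$-component $\vartheta$ acts on the Lie algebra $\mathfrak n$ of $\cN$ without the eigenvalue $1$. By induction along the central series, $\nu\mapsto\vartheta\nu\vartheta^{-1}\nu^{-1}$ is a bijection of $\cN$, and of every connected subgroup normalized by $\vartheta$. In particular, after conjugating by an element of $\cN$ we may assume that $g=\vartheta$.

The discrete group $\Gamma_0$ is a lattice in a unique connected subgroup $\cN_0\subset\cN$ \cite[Chapter II]{Ra}, and $\hat\Gamma$ normalizes $\cN_0$. Let $\gamma=\nu\vartheta'\in\Gamma$, with $\nu\in\cN$ and $\vartheta'\in T$. Then
\[
\vartheta\nu\vartheta^{-1}\nu^{-1}=g\gamma g^{-1}\gamma^{-1}\in\Gamma_0\subset\cN_0,
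\]
so $\nu\in\cN_0$, and $\vartheta'$ normalizes $\cN_0$. Therefore $\Gamma$ preserves the contractible manifold $\cN_0\cdot R$, and acts on it freely and properly. But $\Gamma$ has cohomological dimension $6$, because $M$ is a closed aspherical $6$-manifold. Hence $\dim\cN_0=5$.

\emph{Step 3: contradiction.} The lattice $\Gamma_0$ gives $\mathfrak n$ a rational structure. The group $\hat\Gamma$ acts with determinant $\pm1$ on each invariant rational subspace and on the quotient by it. The derived algebra $\mathfrak z=[\mathfrak n,\mathfrak n]$ is rational.

In case II, $\mathfrak z$ is a line in $V^u$, and $g$ expands it. This is a contradiction.

In case I, $\dim\mathfrak z=2$. The bracket $\bigwedge^2(\mathfrak n/\mathfrak z)\to\mathfrak z$ has kernel $\bigwedge^2((V^u\oplus V^s)/\mathfrak z)$, so $V^u\oplus V^s$ is rational. The element $\gamma_0$ acts on $\mathfrak n/(V^u\oplus V^s)$ by the positive number $a(\gamma_0)\ne1$. This is again a contradiction.
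\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Dynamical coherence is Proposition \ref{prop:coh}. Under our standing assumption we prove (b).

The group $\rho(\Gamma)$ is a cocompact Fuchsian group. Let $\Gamma_1$ be a torsion-free characteristic subgroup of finite index in it, and put $\Gamma'=\Gamma\cap\rho^{-1}(\Gamma_1)$. Then $f$ lifts to $M'=\Gamma'\backslash\widetilde M$. The coordinate $t$ induces a holomorphic submersion from $M'$ onto the curve $C=\Gamma_1\backslash\HH$, whose fibers are the leaves of $W^{su}$. The genus of $C$ is at least $2$, so $\operatorname{Aut}(C)$ is finite. Hence an iterate $f'$ of the lift preserves every fiber. By Theorem \ref{thm:ghys}, $f'$ is fiberwise Anosov.

By the uniqueness in Proposition \ref{prop:aff}, $(\zeta^u,\zeta^s)$ are flat coordinates on each torus. So the fiber over $t$ is the fixed real torus $X=(V^u\oplus V^s)/(\Gamma\cap\ker\rho)$, with the complex structure $\tau^u(t)\oplus\tau^s(t)$. Only countably many linear complex structures on $X$ are isomorphic to a given one, and $\tau^u$ is not constant. So $f'$ is non-isotrivial. The center holonomy between the fibers over nearby points $t$ and $t'$ is the identity of $X$. It is nowhere holomorphic when $\tau^u(t)\ne\tau^u(t')$. So $E^c$ is not holomorphic on any open set.

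Finally, the fixed points of $f'$ in a fiber are non-degenerate, so they lie on local holomorphic sections. With such a section as origin, over a small disk $D\subset C$ the manifold $M'$ is the quotient of $D\times\CC^2$ by a lattice spanned by four holomorphic maps $D\to\CC^2$. The real coordinates with respect to these four maps are real analytic. In them $f'$ is the product of $\mathrm{Id}_D$ with a hyperbolic integer matrix. So $E^c$ is tangent to the first factor, and is real analytic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In case (b), $\widetilde M$ is contractible and $\Gamma'$ maps onto $\pi_1(C)$. It remains to find a non-compact center leaf. The group $\Gamma'$ acts on $X$ through a countable group of affine maps, and the center leaves meet a fiber in its orbits. This group is infinite, for otherwise $\tau^u$ would descend to a finite cover of $C$ and be constant. Almost every point of $X$ has trivial stabilizer in it, and so lies on a non-compact center leaf.
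\end{proof}

\section{Proof of Theorem \ref{thm:fib}}\label{sec:fib}

\subsection{One-dimensional stable and unstable bundles}
Let $d_s=d_u=1$. Fibered systems are dynamically coherent \cite[Theorem 1]{BB}, so $W^{cs}$ is a foliation by complex hypersurfaces. Let $L$ be a regular leaf. By Liouville's theorem $\tau_L$ is constant along stable leaves. Since $W^c$ is a fibration, the holonomy of $W^{cs}$ around a loop in a center leaf is trivial. So $\tau_L$ is single-valued along each center leaf in $L$, and hence constant along it by compactness. Thus $\tau_L$ is constant, and $W^{cs}$ is holomorphic by Lemma \ref{lem:crit}.

The same holds for $W^{cu}$, and therefore for $W^c$. The leaf space is then a compact complex surface on which $f$ induces a holomorphic Anosov map. Theorem \ref{thm:ghys} gives (1).

\subsection{The remaining dimensions}
As in \cite[Section 9]{XZ}, we use a complex structure of Blanchard--Calabi type. The new point is to twist only one pair of conjugate eigendirections, and to let $f$ act on the two twisted summands by conjugate numbers.

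Let $d=d_s+d_u\ge3$, and let $B\in\mathrm{GL}(d,\ZZ)$ be the companion matrix of $z^d+Nz^{d_s}+1$. As $N\to+\infty$, its eigenvalues are asymptotic to the $d_u$-th roots of $-N$ and the $d_s$-th roots of $-1/N$. Fix a large integer $N$. Then $B$ is hyperbolic, with $d_s$ contracting and $d_u$ expanding eigenvalues, and it has a simple non-real eigenvalue $\lambda$. Write $\RR^d=P\oplus\CC$ so that $B=B_P\oplus\lambda$.

Over $\mathbb P^1$, with homogeneous coordinates $[X:Y]$, consider the holomorphic vector bundle
\[
W=(P\otimes_\RR\mathcal O)\oplus\mathcal O(1)\oplus\mathcal O(1)
\]
of rank $d$. To $v=((p,a),(p',b))\in\RR^d\oplus\RR^d$ attach the holomorphic section
\[
\sigma_v=\bigl(p+ip',\ aX+bY,\ \bar aY-\bar bX\bigr).
\]
The equations $aX+bY=0$ and $a\bar Y-b\bar X=0$ force $a=b=0$. So $v\mapsto\sigma_v$ is a real linear isomorphism onto each fiber. The quotient $M$ of $W$ by the translations $\sigma_v$, $v\in\ZZ^{2d}$, is thus a compact complex manifold diffeomorphic to $\mathbb P^1\times\mathbb T^{2d}$.

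The holomorphic automorphism $B_P\oplus\lambda\oplus\bar\lambda$ of $W$ sends $\sigma_v$ to $\sigma_{(B\oplus B)v}$. It induces a holomorphic diffeomorphism $f$ of $M$, which equals $\mathrm{Id}\times(B\oplus B)$ on $\mathbb P^1\times\mathbb T^{2d}$. So $f$ is fibered and partially hyperbolic, with bundles of complex dimensions $d_s,1,d_u$. Its center leaves are the images of the sections $\sigma_v$.

In the chart $t=X/Y$, the last two coordinates of $\sigma_v$ are $z_1=at+b$ and $z_2=\bar a-\bar bt$. Along $E^c$ we therefore have
\[
\frac{dz_1}{dt}=a=\frac{\bar tz_1+\bar z_2}{1+|t|^2},
\]
which is not holomorphic on any open set. Taking the product with the identity of $\mathbb P^{d_c-1}$ proves (2). \qed

\section{Two examples}\label{sec:ex}

The first example lives on a classical manifold, the family of abelian surfaces over a compact Shimura curve.

\begin{example}[Proof of Theorem \ref{thm:kuga}]
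Let $a\mapsto a'$ be the conjugation of $\mathbb Q(\sqrt2)$, and put
\[
\mathfrak o=\left\{\begin{pmatrix}a&b\\3b'&a'\end{pmatrix}:a,b\in\ZZ[\sqrt2]\right\}.
\]
This is a subring and a lattice of $M_2(\RR)$. It is an order in a quaternion division algebra, because $3$ is not a norm from $\mathbb Q(\sqrt2)$. So a torsion-free subgroup $\Gamma$ of finite index in $\mathfrak o\cap\mathrm{SL}(2,\RR)$ is cocompact in $\mathrm{SL}(2,\RR)$.

Identify $\HH\times M_2(\RR)$ with $\HH\times\CC^2$ by $(t,X)\mapsto(t,z)$, where $z=X\binom t1$. For $\ell\in\mathfrak o$ and $\gamma\in\Gamma$ with lower row $(c,d)$, the map $(t,X)\mapsto(\gamma t,(X+\ell)\gamma^{-1})$ becomes
\[
(t,z)\mapsto\Bigl(\gamma t,\ \frac{z+\ell\binom t1}{ct+d}\Bigr),
\]
which is holomorphic. The quotient $M$ by these maps is a Kuga fiber variety, and is a smooth projective $3$-fold \cite{Ku}.

The matrix $\epsilon=\operatorname{diag}(3+2\sqrt2,\,3-2\sqrt2)$ is a unit of $\mathfrak o$. So $(t,X)\mapsto(t,\epsilon X)$, that is $(t,z)\mapsto(t,\epsilon z)$, induces an automorphism $f$ of $M$. Give the fibers the metric $|dz|^2/\operatorname{Im}t$, and give the curves $X=\mathrm{const}$ the Poincar\'e metric of $\HH$. Both metrics descend to $M$. The map $f$ multiplies lengths by $3\pm2\sqrt2$ along the two coordinate axes of the fibers, and is isometric along the curves $X=\mathrm{const}$. So it is partially hyperbolic, and these curves form its center foliation. Their slope is $dz/dt=\operatorname{Im}z/\operatorname{Im}t$, which is nowhere holomorphic. Hence $f$ is in case (b).
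\end{example}

In the second example the irregularity comes from an infinitesimal bending of a hyperbolic $3$-manifold.

\begin{example}[Proof of Theorem \ref{thm:rough}]
Let $\langle\cdot,\cdot\rangle$ be the bilinear form of $x_1^2+x_2^2+x_3^2-7x_0^2$, which is anisotropic over $\mathbb Q$. The identity component $G$ of its orthogonal group is isomorphic to $\PSL(2,\CC)$, and we regard it as a complex Lie group. By Millson \cite{Mi}, $G\cap\mathrm{GL}(4,\ZZ)$ has a torsion-free subgroup $\Gamma$ of finite index whose closed hyperbolic $3$-manifold contains an embedded two-sided totally geodesic surface. By Johnson and Millson \cite{JM}, such a surface gives $H^1(\Gamma,\RR^4)\neq0$. Since $H^1(\Gamma,\RR^4)=H^1(\Gamma,\ZZ^4)\otimes\RR$, there is a cocycle $c:\Gamma\to\ZZ^4$ that is not a coboundary over $\RR$.

\emph{The system.} Let $\Gamma$ act on $\RR^5=\RR^4\oplus\RR$ by $\gamma(v,r)=(\gamma v+rc(\gamma),r)$. By complexification it acts on the torus $T=\CC^5/\ZZ[i]^5$. Fix independent vectors $e_+,e_-$ in the future light cone $\mathcal C$. Let $a\in G$ satisfy $ae_\pm=2^{\pm1}e_\pm$ and fix $P=\{e_+,e_-\}^\perp$ pointwise. Put
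\[
M=\Gamma\backslash(G\times T),\qquad f[g,z]=[ga,z].
\]
Then $f$ is a holomorphic diffeomorphism of a compact complex $8$-fold.

\emph{The splitting.} In the direction of $G$, $Df$ acts by $\operatorname{Ad}(a^{-1})$, with eigenvalues $\frac12,1,2$. The tangent bundle to the fibers is the complexification of the flat bundle with fiber $\RR^5$. On its subbundle with fiber $\RR^4$ we use the norm $|g^{-1}v|$ at $g$. Then $Df$ multiplies lengths by $\frac12$, $1$ and $2$ on $\RR ge_+$, $gP$ and $\RR ge_-$ respectively.

By a partition of unity, choose a continuous map $w:G\to\RR^4$ with $w(\gamma g)=\gamma w(g)+c(\gamma)$. Let $b_\pm(g)$ be the $e_\pm$-components of $g^{-1}(w(ga)-w(g))$. They are continuous functions on $\Gamma\backslash G$. The equations $u_\pm(g)-2^{\pm1}u_\pm(ga)=b_\pm(g)$ have continuous solutions on $\Gamma\backslash G$, given by geometric series. After adding $u_+ge_++u_-ge_-$ to $w$, we have
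\begin{equation}\label{eq:w}
w(ga)-w(g)\in gP .
\end{equation}
So $V^c(g)=gP\oplus\RR\,(w(g),1)$ is an invariant subbundle, on which $\|Df^{j}\|$ grows at most linearly in $|j|$. Hence $f$ is partially hyperbolic. Its center is the sum of $V^c\otimes\CC$ and the neutral line in the direction of $G$.

\emph{A function on the light cone.} Suppose that $ge_+$ and $g'e_+$ are proportional. Then $a^{-j}g^{-1}g'a^j$ is bounded for $j\ge0$. By cocompactness, so is $(ga^j)^{-1}(w(ga^j)-w(g'a^j))$. By \eqref{eq:w},
\[
\langle w(g)-w(g'),ge_+\rangle=\bigl\langle (ga^j)^{-1}\bigl(w(ga^j)-w(g'a^j)\bigr),\,2^{-j}e_+\bigr\rangle\longrightarrow0 .
\]
So $\varphi(ge_+)=\langle w(g),ge_+\rangle$ is a well-defined continuous function on $\mathcal C$, homogeneous of degree one. It satisfies
\begin{equation}\label{eq:phi}
\varphi(\gamma v)=\varphi(v)+\langle c(\gamma),\gamma v\rangle .
\end{equation}
We have $\varphi(ge_+)=\langle w',ge_+\rangle$ for every $(w',1)\in V^c(g)$. So if $E^c$ were differentiable at a point over $g$, then $\varphi$ would be differentiable at $ge_+$.

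\emph{Non-differentiability.} We use the classical rescaling argument from Mostow rigidity. Suppose that $\varphi$ is differentiable at $ge_+$, and let $\ell$ be a linear form on $\RR^4$ extending its differential. By homogeneity, $\varphi-\ell$ vanishes to first order at $ge_+$. If $v\in\mathcal C$ is not proportional to $e_-$, then $2^{-j}a^jv=re_++O(2^{-j})$ with $r>0$. Hence $(\varphi-\ell)(ga^jv)\to0$.

Write $ga^j=\gamma_jg_j$ with $\gamma_j\in\Gamma$ and, along a subsequence, $g_j\to g_\infty$. By \eqref{eq:phi}, $\varphi(g_jv)$ differs from $(\varphi-\ell)(ga^jv)$ by a linear function of $v$. So outside one ray, $\varphi\circ g_\infty$ is a pointwise limit of linear functions. By continuity $\varphi=\langle w_0,\cdot\rangle$ for some $w_0\in\RR^4$. Then \eqref{eq:phi} gives $c(\gamma)=w_0-\gamma w_0$, contrary to the choice of $c$.

Thus $E^c$ is nowhere differentiable. For $n>8$, take the product with the identity of $\mathbb P^{n-8}$.
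\end{example}

\appendix

\section{Proof of Lemma \ref{lem:diff}}\label{app:diff}
Fix a smaller concentric ball $\mathbb B'$. There is $r>2$ such that the maps $\phi(w,\cdot)$, $w\in\mathbb B'$, are bounded in $W^{1,r}_\loc$. So $\xi\mapsto D_\xi\phi(\cdot,\xi)$ belongs to $L^r_\loc(\DD;L^r(\mathbb B'))$, and almost every $\xi$ is an $L^r$-Lebesgue point of this map. Fix such a $\xi$. For almost every $w$, Morrey's inequality gives
\[
\frac{|\phi(w,\xi+h)-\phi(w,\xi)-D_\xi\phi(w,\xi)h|^r}{|h|^r}\le \frac{C}{|h|^2}\int_{|\xi'-\xi|<2|h|}\|D_\xi\phi(w,\xi')-D_\xi\phi(w,\xi)\|^r\,dA(\xi').
\]
Integrating in $w$ shows that $\xi'\mapsto\phi(\cdot,\xi')\in L^r(\mathbb B')$ is differentiable at $\xi$. This map takes values in the closed subspace of holomorphic functions. So its derivative is $h\mapsto ah+b\bar h$ with $a$ and $b$ holomorphic, and the expansion holds locally uniformly in $w$.

Let $|e|=1$. The function $a+b\bar e/e$ is the limit, as $\varepsilon\to0^+$, of the functions
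\[
\frac{\phi(\cdot,\xi+\varepsilon e)-\phi(\cdot,\xi)}{\varepsilon e}.
\]
These have no zeros and equal $1$ at $w=0$. By Hurwitz's theorem the limit has no zeros. Hence $|a|\neq|b|$ everywhere. Since $a(0)=1$ and $b(0)=0$, we get $|b|<|a|$. Put $a_\xi=a$ and $\mu_\xi=b/a$, and let $\mathbb B'$ increase to $\mathbb B$ along a sequence. \qed

\section{Proof of Lemma \ref{lem:uniq}}\label{app:uniq}
The idea is that a tangency between complex curves unfolds into transverse intersections, as in \cite[Lemma 6.4]{BLS}.

Suppose that uniqueness fails. Let $m$ be the least order of vanishing of the difference of two distinct germs of solutions through a common point, the minimum being taken over all points. The equation forces $m\ge2$. Let $g_1$ and $g_2$ realize $m$, say at $(0,0)$.

Take solutions $u_j$ with $u_j(0)=1/j$. They are defined and uniformly bounded on a fixed small disk, so a subsequence converges to a solution $u$ with $u(0)=0$. Both $u-g_1$ and $u-g_2$ vanish at $0$ to order at least $m$, and they cannot both vanish to higher order. So we may assume that, on a smaller disk, $u-g_1=A^m$, where $A$ has a simple zero at $0$ and no other zero.

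By Rouch\'e's theorem, for large $j$ the function $u_j-g_1$ has $m$ zeros in this disk, counted with multiplicity. Each of them has multiplicity at least $m$, so there is only one. Hence $u_j-g_1=A_j^m$ with $A_j$ holomorphic and $A_j(0)\neq0$. We may choose the roots so that $A_j\to A$. Now
\[
u_j-u=\prod_{\zeta^m=1}(A_j-\zeta A).
\]
For $\zeta\ne1$ the factor $A_j-\zeta A$ converges to $(1-\zeta)A$, so for large $j$ it has a simple zero. No other factor vanishes there, because $A_j$ and $A$ have no common zero. Thus the difference of the solutions $u_j$ and $u$ has a simple zero, which is impossible. \qed

\end{document}
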